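\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Alin}{\mathcal A^{\mathrm{lin}}}
\newcommand{\Aseq}{\mathcal A^{\mathrm{seq}}}
\newcommand{\Anon}{\mathcal A^{\mathrm{non}}}
\newcommand{\Aeq}{\mathcal A^{\mathrm{eq}}}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Adaptive approximation of SDEs with a drift of Sobolev regularity]{Sharp error bounds for adaptive strong approximation of SDEs with a drift coefficient of fractional Sobolev regularity}
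\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the solution at time $1$ of a scalar SDE with additive noise and a bounded drift coefficient in $W^{s,p}$ can be approximated from $n$ observations of the driving Brownian motion $W$. Ellinger, M\"uller-Gronbach and Yaroslavtseva showed that non-adaptive methods cannot in general beat the rate $(1+s)/2$, up to a logarithmic factor, and asked whether this remains true for adaptive methods. We prove that it does, for all $s\in(0,1)$ and $p\in[1,\infty)$, even if arbitrary continuous linear functionals of $W$ may be chosen adaptively. We also find the exact correction to the rate: for a positive non-increasing sequence $(a_n)$, a lower bound of order $a_nn^{-(1+s)/2}$ holds for some drift coefficient in the class if and only if $\sum_n a_n^p/n<\infty$. On the unit ball of the class the minimal error has exact order $n^{-(1+s)/2}$, and adaption improves the order if and only if $p<2$. H\"older continuous and merely bounded drift coefficients are treated as well.

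The lower bounds come from a quadratic form in $W$ that is correlated with the solution but cannot be predicted from few linear measurements. The upper bounds come from a one-step scheme whose step size follows the local regularity of the drift coefficient.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $W=(W_t)_{t\in[0,1]}$ be a one-dimensional Brownian motion, let $x_0\in\R$, and let $\mu\colon\R\to\R$ be measurable and bounded. By~\cite{V80}, the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=\mu(X_t)\,dt+dW_t,\quad t\in[0,1],\\
X_0&=x_0
\end{aligned}
\end{equation}
has a unique strong solution $X$. We ask how accurately $X_1$ can be recovered from $n$ observations of $W$ if, for some $s\in(0,1)$ and $p\in[1,\infty)$, the drift coefficient belongs to
\[
W^{s,p}=\Bigl\{f\colon\R\to\R \text{ measurable}\,\Bigm|\, [f]_{s,p}^p:=\int_\R\int_\R\frac{|f(x)-f(y)|^p}{|x-y|^{1+sp}}\,dx\,dy<\infty\Bigr\}.
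\]

For $p\ge2$ the equidistant Euler scheme has an $L^p$-error of order at most $n^{-(1+s)/2+\eps}$ for every $\eps>0$, see~\cite{DGL} and the earlier work~\cite{NS}. The same holds for bounded $s$-H\"older continuous $\mu$, see~\cite{BDG}.

In the opposite direction, Ellinger, M\"uller-Gronbach and Yaroslavtseva~\cite{EMGY24} constructed, for $s\in(1/2,1)$, a bounded $\mu\in W^{s,2}$ such that every method based on $n$ values of $W$ at fixed times has an $L^2$-error of at least $c\,n^{-(1+s)/2}/\ln(n+1)$. In~\cite{EMGY25} they extended this to all $s\in(0,1)$ and $p\in[1,\infty)$, with the $L^1$-lower bound
\begin{equation}\label{old}
\frac{c}{(\ln(n+1))^{2/\min(p,2)^2+\eps}\;n^{(1+s)/2}},
\end{equation}
and they obtained the bound $c\,n^{-(1+s)/2}$ for an $s$-H\"older continuous drift coefficient of Weierstrass type. The methods in~\cite{EMGY25} may also use integrals of $W$ over fixed intervals.

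All these lower bounds concern observations that are fixed in advance, and the adaptive case was posed as an open problem in~\cite{EMGY24}. The distinction matters. For piecewise smooth $\mu$ with a jump, the best rate for evaluation at fixed times is $3/4$, see~\cite{MGY23}, whereas an adaptive method attains rate $1$, see~\cite{Y22}. Lower bounds for adaptive evaluation of $W$ are known under global or local smoothness assumptions~\cite{M04,HHM}, and for the approximation of the whole path~\cite{E25}. They do not capture the effect of a rough drift coefficient on the error at a single time.

We work with the following notion of a method. It may use a random element $\zeta$ that is independent of $W$. In step $i\in\N$ it selects a continuous linear functional $L_i$ on $C([0,1])$, depending on $\zeta$ and the earlier observations $y_1,\dots,y_{i-1}$, and observes $y_i=L_i(W)$. Here $L_i(w)$ is jointly measurable in $(\zeta,y_1,\dots,y_{i-1},w)$. The method halts at a finite stopping time $\nu\ge1$ of the filtration $(\sigma(\zeta,y_1,\dots,y_i))_{i\in\N}$ and returns a measurable function $V$ of $(\zeta,\nu,y_1,\dots,y_\nu)$. All of these rules may depend on $\mu$. We identify a method with its output and consider four classes:
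\begin{itemize}
\item $\Alin_n$: all methods with $\EE[\nu]\le n$;
\item $\Aseq_n$: those methods in $\Alin_n$ that use only point evaluations and no $\zeta$;
\item $\Anon_n$: the non-adaptive methods, for which $\nu=n$ and the $L_i$ depend on $\zeta$ only;
\item $\Aeq_n$: the measurable functions of $(W_{1/n},W_{2/n},\dots,W_1)$.
\end{itemize}
For each of these classes $\Ac$ and $q\in[1,\infty)$ put
\[
e_q(\mu,\Ac)=\inf_{V\in\Ac}\EE\bigl[|X_1-V|^q\bigr]^{1/q}.
\]
Our main result is the following.

\begin{theorem}\label{thm1}
Let $s\in(0,1)$ and $p\in[1,\infty)$.
\begin{itemize}
\item[(i)] Let $(a_n)_{n\in\N}$ be positive and non-increasing with $\sum_n a_n^p/n<\infty$. Then there exist $c>0$ and a compactly supported, $s$-H\"older continuous $\mu\in W^{s,p}$ such that for all $n\in\N$,
\begin{equation}\label{main}
\inf_{V\in\Alin_n}\PP\Bigl(|X_1-V|\ge \frac{c\,a_n}{n^{(1+s)/2}}\Bigr)\ge c .
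\end{equation}
\item[(ii)] For every bounded $\mu\in W^{s,p}$ and every $q\in[1,\infty)$,
\[
\sum_{n=1}^\infty\frac1n\Bigl(n^{(1+s)/2}\,e_q(\mu,\Aseq_n)\Bigr)^p<\infty .
\]
If $p\ge2$, the same holds with $\Aeq_n$ in place of $\Aseq_n$.
\end{itemize}
\end{theorem}

Part (i) gives $e_q(\mu,\Alin_n)\ge c^2a_nn^{-(1+s)/2}$ for all $q\ge 1$, and so answers the question from~\cite{EMGY24}. Part (ii) shows that the condition on $(a_n)$ is necessary. In particular, the lower bound
\[
\frac{c}{(\ln(n+1))^{\beta}\,n^{(1+s)/2}}
\]
holds for some bounded $\mu\in W^{s,p}$ if and only if $\beta>1/p$. For $p\ne2$ this improves~\eqref{old} even for non-adaptive methods.

The two ends of the Sobolev scale behave similarly.

\begin{theorem}\label{thm2}
Let $q\in[1,\infty)$.
\begin{itemize}
\item[(i)] Let $s\in(0,1)$. There is a compactly supported, $s$-H\"older continuous $\mu$ that satisfies~\eqref{main} with $a_n=1$. Every bounded, $s$-H\"older continuous $\mu$ satisfies $e_q(\mu,\Aeq_n)=O(n^{-(1+s)/2})$.
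\item[(ii)] Let $(a_n)$ be positive and non-increasing with $\sum_n a_n^2/n<\infty$. There is a compactly supported, continuous $\mu$ that satisfies~\eqref{main} with $s=0$. Every bounded, measurable $\mu$ satisfies $\sum_n e_q(\mu,\Aeq_n)^2<\infty$.
\end{itemize}
\end{theorem}

The upper bound in (i) is known if $\mu$ has a bounded primitive, see~\cite[Proposition 1]{EMGY25}. In the worst case over a ball no logarithm appears, and the gain from adaption can be determined exactly.

\begin{theorem}\label{thm3}
Let $s\in(0,1)$ and $p,q\in[1,\infty)$, let $\mathcal B$ be the set of all $\mu\in W^{s,p}$ with $\|\mu\|_\infty\le1$ and $[\mu]_{s,p}\le1$, and put
\[
s_*=s-\max(1/p-1/2,0)\,\min(1,sp).
\]
Then
\begin{align*}
\sup_{\mu\in\mathcal B}e_q(\mu,\Alin_n)&\asymp\sup_{\mu\in\mathcal B}e_q(\mu,\Aseq_n)\asymp n^{-(1+s)/2},\\
\sup_{\mu\in\mathcal B}e_q(\mu,\Anon_n)&\asymp\sup_{\mu\in\mathcal B}e_q(\mu,\Aeq_n)\asymp n^{-(1+s_*)/2}.
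\end{align*}
\end{theorem}

Thus adaption improves the order if and only if $p<2$, and general linear functionals never improve on point evaluations.

We add two comments. First, the drift coefficient $\mu_s$ of~\cite{EMGY24} cannot yield~\eqref{main}. By~\cite[Lemma 4(i),(ii),(v)]{EMGY24} it is integrable and satisfies $\int|\mu_s(x+y)-\mu_s(x)|\,dx\le C|y|\ln(e/|y|)$ for $0<|y|\le1$. Hence it lies in $W^{r,1}$ for all $r<1$, and by Theorem~\ref{thm1}(ii) adaptive methods attain every rate below $1$ for it. Second, our upper bounds count observations of $W$ only. The scheme behind them involves conditional expectations, and we make no claim about its arithmetic cost or about the $\eps$ in the bound for the Euler scheme.

Section~\ref{sketch} outlines the proofs and Section~\ref{nota} fixes notation. Section~\ref{prelim} collects the tools, and the three theorems are proven in Section~\ref{proofs}.

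\section{On the proof of Theorems~\ref{thm1} to~\ref{thm3}}\label{sketch}

As in~\cite{EMGY24}, we use the Zvonkin transformation $G$, which makes $G(X)$ a martingale. Over a time step of length $\delta^2$ started at $x$, the part of $G(X)$ that is not determined by the increment of $W$ has size at most about $\delta\rho_\delta(x)$. Here $\rho_\delta(x)$ measures how far a primitive of $\mu$ is from being affine within distance $\delta$ of $x$. Adding up these local errors gives the bound for equidistant steps.

The adaptive scheme refines the step until $\delta\rho_\delta(x)$ falls below a fixed tolerance. This is the thresholding principle of nonlinear approximation~\cite{De}; for SDEs with a discontinuous drift coefficient, refinement near the jumps was used in~\cite{Y22}.

For the lower bound, take $N$ equal time steps, where $N$ is a large multiple of $n$, and reveal the values $W_{j/N}$ to the method free of charge. Let $z_j$ be the normalised midpoint value of the Brownian bridge in the $j$-th step, and consider
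\[
Q=\sum_{j=1}^N\kappa_j(z_j^2-1)
\]
with bounded weights $\kappa_j$ that are determined by the grid values. Two facts are played against each other.
\begin{itemize}
\item However $n$ further linear functionals are chosen, they explain at most $O(n)$ of the variance of $Q$, which is of order $N$.
\item Suppose that $\mu$ oscillates at frequency $\sqrt N$ throughout an interval. Then, for suitable weights, the error of the equidistant scheme has a correlation with $Q$ that is bounded away from zero. Since $G(X)$ is a martingale, this correlation can be computed step by step.
\end{itemize}
Consequently a fixed proportion of the equidistant error survives the additional observations.

The use of lacunary series as drift coefficients is taken from~\cite{EMGY25}. To pass from a conditional variance to a bound in probability we use a conditionally independent copy, which is the idea behind the coupling of noise technique~\cite{MGY23}.

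\section{Notation}\label{nota}

Let $(\Fc_t)$ be the augmented filtration of $W$, let $\bi$ be the imaginary unit, and let $\gamma_t$ be the centred normal density with variance $t$. For a random variable $Y$ we write $\|Y\|_q=\EE[|Y|^q]^{1/q}$. For a function $f$ on $\R$ we write $\|f\|_{L^p}$ for the Lebesgue norm, $\|f\|_\infty$ for the supremum norm, and
\[
\|f\|_{p,*}=\Bigl(\int_\R|f(x)|^pe^{-|x|}\,dx\Bigr)^{1/p},\qquad \widehat f(\xi)=\int_\R f(x)e^{-\bi\xi x}\,dx .
\]

Throughout, $K\ge\|\mu\|_\infty$. The letters $c,C$ denote positive finite constants that may change from line to line. Unless stated otherwise, they depend only on $x_0$, $K$ and the exponents $s,p,q$. The relation $\asymp$ means that the ratio of the two sides lies between two such constants.

\section{Preliminaries}\label{prelim}

\subsection{The transformation}
Following~\cite{Z74}, put
\[
M(x)=\int_0^x\mu(y)\,dy,\qquad g=e^{-2M},\qquad G(x)=\int_0^xg(y)\,dy .
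\]
Then $G$ is strictly increasing and $g'=-2\mu g$ almost everywhere. Hence
\begin{equation}\label{gprop}
e^{-2K|x|}\le g(x)\le e^{2K|x|},\qquad |g(x)-g(y)|\le2K\,|G(x)-G(y)| .
\end{equation}
Let $X^x$ be the solution of~\eqref{sde} with initial value $x$. We have $|X^x_t-x-W_t|\le Kt$, and the generalised It\^o formula~\cite[Problem 3.7.3]{KS} gives
\begin{equation}\label{mart}
G(X^x_t)=G(x)+\int_0^tg(X^x_u)\,dW_u .
\end{equation}
By~\eqref{gprop} this is a martingale with finite moments of all orders.

\subsection{The functions $\rho_\delta$ and $\Phi_\delta$}
For $\delta\in(0,1]$ and $x\in\R$ define
\[
\rho_\delta(x)=\rho_\delta[\mu](x)=\inf_{\ell\text{ affine}}\Bigl(\int_\R|M(x+\delta u)-\ell(u)|^2e^{-|u|}\,du\Bigr)^{1/2}.
\]
This is a seminorm in $\mu$. Quantities of this kind, and estimates such as (iv) below, go back to Dorronsoro~\cite{Do}.

\begin{lemma}\label{rho}
Let $\delta\in(0,1]$, $x,y\in\R$, $s\in(0,1)$ and $p\in[1,\infty)$. Then
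\begin{itemize}
\item[(i)] $\rho_\delta(x)\le e^{|x-y|/(2\delta)}\rho_\delta(y)$, and $\rho_{\delta'}(x)\le\sqrt2\,\rho_\delta(x)$ for $\delta'\in[\delta/2,\delta]$,
\item[(ii)] $\rho_\delta(x)\le2\delta\int_\R|\mu(x+\delta v)-\mu(x)|\,e^{-|v|/4}\,dv\le32K\delta$,
\item[(iii)] $\sum_{l\ge0}2^{l(1+s)p}\,\|\rho_{2^{-l}}\|_{L^p}^p\le C\,[\mu]_{s,p}^p$,
\item[(iv)] $\sum_{l\ge0}4^l\,\|\rho_{2^{-l}}\|_{2,*}^2\le C$.
\end{itemize}
In particular, $\rho_\delta$ is continuous.
\end{lemma}

\begin{proof}
Part (i) follows by translating, respectively rescaling, the variable $u$. For (ii) take $\ell(u)=M(x)+\delta\mu(x)u$ and use
\[
|M(x+\delta u)-\ell(u)|\le\delta e^{|u|/4}\int_\R|\mu(x+\delta v)-\mu(x)|\,e^{-|v|/4}\,dv .
\]

By (ii) and Jensen's inequality,
\[
\rho_\delta(x)^p\le C\delta^{p-1}\int_\R|\mu(x+y)-\mu(x)|^pe^{-|y|/(4\delta)}\,dy .
\]
Since $\sum_{l\ge0}2^{l(1+sp)}e^{-2^l|y|/4}\le C|y|^{-1-sp}$, this yields (iii).

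For (iv), first let $\mu$ have compact support and take $\ell(u)=M(x)+u(M(x+\delta)-M(x))$. The function $x\mapsto M(x+\delta u)-\ell(u)$ has compact support and Fourier transform
\[
\frac{\widehat\mu(\xi)}{\bi\xi}\bigl(e^{\bi\delta\xi u}-1-u(e^{\bi\delta\xi}-1)\bigr).
\]
The bracket is bounded in modulus by $C(1+u^2)\min(1,\delta^2\xi^2)$. By Plancherel's theorem,
\[
\sum_{l\ge0}4^l\|\rho_{2^{-l}}\|_{L^2}^2\le C\int_\R|\widehat\mu(\xi)|^2\sum_{l\ge0}\min\Bigl(\frac{4^l}{\xi^2},\frac{\xi^2}{4^l}\Bigr)d\xi\le C\|\mu\|_{L^2}^2 .
\]
Now let $\mu$ be arbitrary, let $i\in\mathbb Z$ and put $\mu_i=\mu1_{[i-1,i+2]}$. By (ii) we have $\rho_\delta[\mu-\mu_i]\le Ce^{-1/(4\delta)}$ on $[i,i+1]$. Hence $\sum_l4^l\int_i^{i+1}\rho_{2^{-l}}^2\le C$ uniformly in $i$, and (iv) follows by summing against the weight $e^{-|x|}$.
\end{proof}

For $t\in[0,1]$ let $\Lambda(t)=\min(t,1-t)$ and $\psi=(\Lambda^2)'$. Then $|\psi(t)|\le2t$ and $\int_0^1\psi=0$. Define
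\[
\Phi_\delta(x)=\delta^2\int_0^1\psi(t)\,\EE[\mu(x+\delta W_t)]\,dt .
\]

\begin{lemma}\label{Phi}
There are absolute constants $c_*,C_*>0$ such that $|\Phi_\delta|\le C_*\delta\rho_\delta$ and $|\Phi_\delta'|\le C_*\rho_\delta$, and such that $\widehat{\Phi_\delta}(1/\delta)=c_*\delta^2\,\widehat\mu(1/\delta)$ whenever $\mu$ is integrable.
\end{lemma}

\begin{proof}
For $i=1,2$ and $t\le 1$ we have $|\gamma_t^{(i)}(u)|\le Ct^{-3/2}e^{-|u|}$. So the kernels $k_i=\int_0^1\psi(t)\gamma_t^{(i)}\,dt$ satisfy $|k_i(u)|\le Ce^{-|u|}$. Integration by parts gives
\[
\Phi_\delta(x)=-\delta\int_\R M(x+\delta u)k_1(u)\,du,\qquad\Phi_\delta'(x)=\int_\R M(x+\delta u)k_2(u)\,du .
\]
Both kernels annihilate affine functions; for $k_1$ this uses $\int_0^1\psi=0$. The two bounds now follow from the Cauchy--Schwarz inequality. The last claim holds by Fubini's theorem with
\[
c_*=\int_0^1\psi(t)e^{-t/2}\,dt=\frac12\int_0^1\Lambda(t)^2e^{-t/2}\,dt>0.\qedhere
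\]
\end{proof}

\subsection{Properties of the solution}
The solution is a jointly measurable function of its initial value and the driving path, see~\cite{Ka}. Since $G$ is increasing, for each $h\in(0,1]$ there is therefore a measurable map $\Psi_h\colon\R^2\to\R$ with
\begin{equation}\label{Psi}
G(\Psi_h(x,W_h))=\EE[G(X^x_h)\,|\,W_h],\qquad|\Psi_h(x,w)-x-w|\le Kh .
\end{equation}

\begin{lemma}\label{step}
Let $x\in\R$, $h\in(0,1]$, $\delta=\sqrt h$ and $z=(2W_{h/2}-W_h)/\delta$.
\begin{itemize}
\item[(i)] For $t\in[1/2,1]$, the random variable $X_t$ has a density that is at most $C$ on $\R$. For every $R>0$ this density is bounded below on $[-R,R]$ by a positive constant that depends only on $x_0,K,R$.
\item[(ii)] $\EE\bigl[|G(X^x_h)-G(\Psi_h(x,W_h))|^2\bigr]\le Cg(x)^2h\,(\rho_\delta(x)^2+h^2)$.
\item[(iii)] $\bigl|\EE[(z^2-1)G(X^x_h)]+2g(x)\Phi_\delta(x)\bigr|\le Cg(x)\delta^3$.
\end{itemize}
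\end{lemma}

\begin{proof}
Part (i) follows from the two-sided Gaussian bounds of Qian and Zheng~\cite[Theorems 3.1, 3.2]{QZ}, which depend on $\mu$ only through a bound on $\|\mu\|_\infty$; see also~\cite[Lemma 3(i)]{EMGY24}.

Put $Y_t=-2(M(X^x_t)-M(x))$, so that $g(X^x_t)=g(x)e^{Y_t}$. We have
\[
|Y_t|\le2K(|W_t|+Kt),\qquad |M(X^x_t)-M(x+W_t)|\le K^2t,
\]
and $|e^y-1-y|\le y^2e^{|y|}$ for all $y\in\R$. Hence $\|e^{Y_t}-1+2(M(x+W_t)-M(x))\|_2\le Ct$. By~\eqref{mart} and the It\^o isometry,
\begin{equation}\label{expand}
G(X^x_h)=G(x)+g(x)\bigl((1+2M(x))W_h-2I+\xi\bigr),
\end{equation}
where $I=\int_0^hM(x+W_t)\,dW_t$ and $\|\xi\|_2\le Ch^{3/2}$.

For affine $\ell$, the integral $\int_0^h\ell(W_t/\delta)\,dW_t$ is a function of $W_h$. Therefore
\[
\EE\bigl[|I-\EE[I|W_h]|^2\bigr]\le h\int_\R|M(x+\delta u)-\ell(u)|^2\int_0^1\gamma_t(u)\,dt\,du .
\]
Since $\int_0^1\gamma_t(u)\,dt\le Ce^{-|u|}$, part (ii) follows from~\eqref{expand}.

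For (iii) let $v=\delta^{-1}(1_{[0,h/2)}-1_{[h/2,h)})$ and $Z_t=\int_0^tv\,dW$. Then $z=Z_h$ is standard normal and independent of $W_h$. Moreover, $z^2-1=2\int_0^hv(t)Z_t\,dW_t$ and $\EE[Z_tW_t]=\delta\Lambda(t/h)$. The It\^o isometry and Gaussian integration by parts give
\begin{align*}
\EE[(z^2-1)I]&=2\int_0^hv(t)\,\EE[Z_tM(x+W_t)]\,dt\\
&=\int_0^h\psi(t/h)\,\EE[\mu(x+W_t)]\,dt=\Phi_\delta(x).
\end{align*}
Together with~\eqref{expand} this proves (iii).
\end{proof}

\subsection{The drift coefficients}
Let $\chi(x)=\max(1-|x|/(2\pi),0)$. Then $\sum_{i\in\mathbb Z}\chi(\cdot+2\pi i)=1$, $\widehat\chi\ge0$ and $\widehat\chi(0)=2\pi$.

\begin{lemma}\label{block}
Let $0<\delta\le m\le1$ and $\lambda\ge1/m$. Let $T$ be a real trigonometric polynomial of degree at most $\lambda/2$ with $|T|\le2$. Then $f(x)=\chi(x/m)\cos(\lambda x)T(x)$ has Lipschitz constant at most $4\lambda$, and with an absolute constant $C$,
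\[
\rho_\delta[f](x)\le C\min(1/\lambda,\lambda\delta^2)\,e^{-|x|/(4m)},\quad x\in\R .
\]
\end{lemma}

\begin{proof}
Bernstein's inequality gives $\|T^{(i)}\|_\infty\le2(\lambda/2)^i$, and the Lipschitz bound follows. The real part of $e^{\bi\lambda x}\sum_{i\ge0}(-1)^iT^{(i)}(x)(\bi\lambda)^{-i-1}$ is a primitive of $\cos(\lambda x)T(x)$ and is bounded by $4/\lambda$. By integration by parts, $f$ has a primitive $F$ with $|F|\le12/\lambda$.

Fix $x$ and let $d$ be its distance from $[-2\pi m,2\pi m]$. Take for $\ell$ either the constant $F(x)$ or the tangent $F(x)+\delta f(x)u$. Then $|F(x+\delta u)-\ell(u)|$ is at most $24/\lambda$, respectively $2\lambda\delta^2u^2$, and it vanishes for $|u|<d/\delta$. Finally,
\[
\int_{|u|\ge d/\delta}(1+u^4)e^{-|u|}\,du\le Ce^{-d/(2\delta)}\le Ce^{-|x|/(2m)}.\qedhere
\]
\end{proof}

The next lemma is the classical Riesz product construction of Salem and Zygmund~\cite{SZ}. If $\sum_kd_k<\infty$, which will be the case whenever $s>0$, one can simply take $T_k=1$.

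\begin{lemma}\label{riesz}
Let $(d_k)_{k\ge0}$ be positive and square summable. There are real trigonometric polynomials $T_k$ of degree less than $3^k/2$ with $|T_k|\le2$ such that
\begin{equation}\label{mudef}
\mu(x)=\chi(x)\sum_{k=0}^\infty d_k\cos(3^kx)\,T_k(x)
\end{equation}
converges uniformly and satisfies $\widehat\mu(3^l)=\pi d_l$ for all $l\ge0$.
\end{lemma}

\begin{proof}
Choose $0=k_1<k_2<\dots$ such that the numbers $\sigma_r=(\sum_{k_r\le k<k_{r+1}}d_k^2)^{1/2}$ are summable. For $k_r\le k\le k_{r+1}$ let
\[
P_{r,k}(x)=\prod_{k_r\le i<k}\bigl(1+\bi\,(d_i/\sigma_r)\cos(3^ix)\bigr).
\]
This polynomial has degree less than $3^k/2$, constant term $1$ and modulus at most $e^{1/2}$. For $k_r\le k<k_{r+1}$ put $T_k=\operatorname{Re}P_{r,k}$. By telescoping,
\[
\sum_{k_r\le i<k}d_i\cos(3^ix)T_i(x)=\sigma_r\operatorname{Im}P_{r,k}(x).
\]
The right-hand side is bounded by $2\sigma_r$, so the series in~\eqref{mudef} converges uniformly to a $2\pi$-periodic function $f$.

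The frequencies of the $k$-th term lie strictly between $3^k/2$ and $3^{k+1}/2$ in modulus, and $T_l$ has constant term $1$. Since the translates of $\chi$ sum to one, $\widehat\mu(3^l)=\int_0^{2\pi}f(x)e^{-\bi3^lx}\,dx=\pi d_l$.
\end{proof}

\section{Proof of Theorems~\ref{thm1} to~\ref{thm3}}\label{proofs}

\subsection{Upper bounds}
Let $\hh\colon\R\to(0,1]$ be measurable with finitely many values. Starting from $t_0=0$ and $x_0$, define
\begin{equation}\label{scheme}
h_j=\min(\hh(x_{j-1}),1-t_{j-1}),\quad t_j=t_{j-1}+h_j,\quad x_j=\Psi_{h_j}(x_{j-1},W_{t_j}-W_{t_{j-1}})
\end{equation}
up to the first index $\nu$ with $t_\nu=1$. Sums and maxima over $j$ run from $1$ to $\nu$. The number $\nu$ is bounded. Each $t_j$ is an $\Fc_{t_{j-1}}$-measurable stopping time with finitely many values, and $x_\nu$ is a method that uses $\nu$ point evaluations of $W$.

By~\eqref{Psi} we have $|x_j-x_0-W_{t_j}|\le Kt_j$. So all states that occur below lie within distance $K+\|W\|_\infty$ of $x_0$. On this random interval the functions $g$, $1/g$ and $e^{|\cdot|}$ are bounded by a random variable
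\[
\Gamma=\exp\bigl(C(1+\|W\|_\infty)\bigr),
\]
which has finite moments of all orders.

\begin{lemma}\label{stab}
For $q\in[1,\infty)$ and $S=\bigl(\sum_jh_j\,\rho_{\sqrt{h_j}}(x_{j-1})^2\bigr)^{1/2}$,
\[
\bigl\|\max_j|X_{t_j}-x_j|\bigr\|_q\le C\bigl(\|S\|_{4q}+\|\hh\|_\infty\bigr).
\]
\end{lemma}

\begin{proof}
On $[t_{j-1},t_j)$ let $\overline X$ be the solution of the SDE started in $x_{j-1}$ at time $t_{j-1}$, and put $\overline X_1=x_\nu$. Let $D=G(X)-G(\overline X)$ and $r_j=G(\overline X_{t_j-})-G(x_j)$. By~\eqref{mart},
\[
D_t=\int_0^t\bigl(g(X_u)-g(\overline X_u)\bigr)\,dW_u+\sum_{j\colon t_j\le t}r_j .
\]
By~\eqref{gprop} the integrand is bounded by $2K|D_u|$, and $\sup_t|D_t|$ has finite moments of all orders. The Burkholder--Davis--Gundy inequality and Gronwall's lemma give
\[
\bigl\|\sup_t|D_t|\bigr\|_{2q}\le C\,\Bigl\|\max_i\Bigl|\sum_{j\le i}r_j\Bigr|\Bigr\|_{2q}.
\]
By~\eqref{Psi} and the strong Markov property, the $r_j$ are martingale differences for $(\Fc_{t_j})$ with $|r_j|\le2Kh_j\Gamma$. Lemma~\ref{step}(ii) yields
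\[
\sum_j\EE[r_j^2|\Fc_{t_{j-1}}]\le C\Gamma^2(S^2+\|\hh\|_\infty^2).
\]
Burkholder's form of Rosenthal's inequality~\cite[Theorem 21.1]{Bu} states that
\[
\Bigl\|\max_i\Bigl|\sum_{j\le i}r_j\Bigr|\Bigr\|_{2q}\le C\Bigl\|\Bigl(\sum_j\EE[r_j^2|\Fc_{t_{j-1}}]\Bigr)^{1/2}\Bigr\|_{2q}+C\bigl\|\max_j|r_j|\bigr\|_{2q}.
\]
Since $|X_{t_j}-x_j|\le\Gamma|D_{t_j}|$, the claim follows from H\"older's inequality.
\end{proof}

\begin{lemma}\label{occ}
For $q\in[1,\infty)$ and every continuous $f\colon\R\to[0,\infty)$,
\[
\Bigl\|\sum_jh_j\inf_{|w|\le\sqrt{h_j}}f(x_{j-1}+w)\Bigr\|_q\le C\|f\|_{1,*}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|f\|_{1,*}<\infty$. Put $Z_t=x_{j-1}+W_t-W_{t_{j-1}}$ on $[t_{j-1},t_j)$ and $Z_1=x_\nu$. Then $Z-W$ is adapted and piecewise constant, with total variation at most $K$. Choose $F$ with $F''=fe^{-|\cdot|}$ and $|F'|\le\|f\|_{1,*}$. It\^o's formula gives
\[
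\frac12\int_0^1F''(Z_t)\,dt\le\|f\|_{1,*}\bigl(|W_1|+2K\bigr)+\Bigl|\int_0^1F'(Z_t)\,dW_t\Bigr|.
\]
The right-hand side has $L^{2q}$-norm at most $C\|f\|_{1,*}$. Since $f(Z_t)\le\Gamma F''(Z_t)$, the random variables $b_j=\int_{t_{j-1}}^{t_j}f(Z_t)\,dt$ satisfy $\|\sum_jb_j\|_q\le C\|f\|_{1,*}$.

We have $\PP(|W_t|\le\sqrt h)\ge1/2$ for $t\le h$. Hence the $j$-th summand in the lemma is at most $2\EE[b_j|\Fc_{t_{j-1}}]$. It remains to apply the dual form of Doob's inequality, $\|\sum_j\EE[b_j|\Fc_{t_{j-1}}]\|_q\le C\|\sum_jb_j\|_q$ for $b_j\ge0$, see~\cite[Theorem 16.1]{Bu}.
\end{proof}

\begin{prop}\label{upper}
Let $p,q\in[1,\infty)$.
\begin{itemize}
\item[(i)] For $N\in\N$, $\delta=N^{-1/2}$ and $\hh=1/N$, the scheme~\eqref{scheme} satisfies
\[
\bigl\|\max_j|X_{j/N}-x_j|\bigr\|_q\le C\bigl(\|\rho_\delta\|_{2,*}+\delta^2\bigr).
\]
\item[(ii)] For $k\ge0$ define $\tau_k\in(0,\infty]$ by
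\[
\tau_k^p=4^{-kp}+\sum_{l\ge k}2^{(2-p)(l-k)}\|\rho_{2^{-l}}\|_{p,*}^p .
\]
There is a constant $C_0\ge1$, depending only on $x_0,K,p$, such that $e_q(\mu,\Aseq_n)\le C\tau_k$ whenever $n\ge C_04^k$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{rho}(i), $\rho_\delta(x)^2\le e\inf_{|w|\le\delta}\rho_\delta(x+w)^2$. So (i) follows from Lemma~\ref{stab} and from Lemma~\ref{occ} with $f=\rho_\delta^2$.

For (ii) assume that $\tau_k<\infty$. Let the level $l(x)$ be the least integer $l\ge k$ with
\[
2^{-l}\rho_{2^{-l}}(x)\le2^{-k}\tau_k .
\]
By Lemma~\ref{rho}(ii) the level is bounded by some $l_*$. We use the scheme with $\hh(x)=4^{-l(x)}$.

First we bound $\nu$. The continuous function
\[
f=\sum_{k\le l<l_*}4^l\bigl(2^{k-l}\rho_{2^{-l}}/\tau_k\bigr)^p
\]
satisfies $\|f\|_{1,*}\le4^k$ by the definition of $\tau_k$. Every step with $j<\nu$ has length $\hh(x_{j-1})$, so at most $4^k$ of these steps have level $k$. If such a step has level $l+1>k$, then $h_j=4^{-l-1}$ and $2^{k-l}\rho_{2^{-l}}(x_{j-1})>\tau_k$. By Lemma~\ref{rho}(i) this implies
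\[
1\le4e^{p/4}\,h_j\inf_{|w|\le\sqrt{h_j}}f(x_{j-1}+w).
\]
Lemma~\ref{occ} now gives $\|\nu\|_q\le C4^k$ for every $q\in[1,\infty)$. The case $q=1$ defines $C_0$.

Next we bound the error. Each step with $j<\nu$ contributes at most $4^{-k}\tau_k^2$ to $S^2$. By Lemma~\ref{rho}(ii) the last step contributes at most $C16^{-k}\le C\tau_k^2$. Hence $S^2\le C\tau_k^2(1+4^{-k}\nu)$, and Lemma~\ref{stab} yields $\|X_1-x_\nu\|_q\le C\tau_k$.
\end{proof}

\subsection{Lower bounds}
Let $N\in\N$, $\delta=N^{-1/2}$ and $t_j=j/N$. Put $\Gc=\sigma(W_{t_1},\dots,W_{t_N})$ and
\[
z_j=\bigl(2W_{(t_{j-1}+t_j)/2}-W_{t_{j-1}}-W_{t_j}\bigr)/\delta,\quad j=1,\dots,N .
\]
Then $z_j=\int_0^1v_j\,dW$ for orthonormal functions $v_1,\dots,v_N\in L^2([0,1])$. These are orthogonal to the space $H_0$ of functions that are constant on each $[t_{j-1},t_j)$. In particular, $(z_1,\dots,z_N)$ is standard normal and independent of $\Gc$.

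\begin{lemma}\label{quad}
Let $\kappa_1,\dots,\kappa_N$ be $\Gc$-measurable with $|\kappa_j|\le1$, and put $Q=\sum_j\kappa_j(z_j^2-1)$. Let $y_1,\dots,y_k$ be the first $k$ observations of a method, whose selection rules are applied regardless of halting, and put $\Hc=\Gc\vee\sigma(\zeta,y_1,\dots,y_k)$. Then
\[
\EE[Q|\Gc]=0,\qquad\EE[Q^2]=2\sum_j\EE[\kappa_j^2],\qquad\bigl\|\EE[Q|\Hc]\bigr\|_2^2\le4k .
\]
If $L_1,\dots,L_k$ depend on $\zeta$ only, then $\|\EE[Q|\Hc]\|_2^2\le4k\max_j\EE[\kappa_j^2]$.
\end{lemma}

\begin{proof}
The first two claims are clear. Every continuous linear functional $L$ on $C([0,1])$ has a representer $u\in L^2([0,1])$ with $L(W)=\int_0^1u\,dW$ almost surely. Let $u_i$ be the representer of $L_i$, and let $P$ be the orthogonal projection onto $H_0+\operatorname{span}(u_1,\dots,u_k)$.

Given $\Hc$, the law of $W$ is Gaussian, and two functionals with representers $u,u'$ have conditional covariance $\langle(I-P)u,(I-P)u'\rangle$. This standard property of adaptive linear information, see~\cite[Chapter 6]{TWW}, follows by induction on $k$. Indeed, given $\Gc$, $\zeta$ and $y_1,\dots,y_{k-1}$, the functional $L_k$ is fixed. Conditioning a Gaussian measure on the value of a fixed functional leaves it Gaussian and removes the corresponding direction from its covariance.

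Let $P'$ be the difference of $P$ and the projection onto $H_0$. It is an orthogonal projection of rank at most $k$, and $Pv_j=P'v_j$. So, given $\Hc$, the vector $(z_1,\dots,z_N)$ is Gaussian with covariance matrix $I-\Pi$, where $\Pi_{ij}=\langle P'v_i,P'v_j\rangle$. The matrix $\Pi$ is positive semidefinite with $\tr\Pi\le k$.

Let $D$ be the diagonal matrix with entries $\kappa_j$. For a Gaussian vector with mean $a$ and covariance matrix $\Sigma$, the quadratic form given by $D$ has variance $2\tr((D\Sigma)^2)+4a^\top D\Sigma Da$. Since $\tr((D\Pi)^2)\ge0$, we obtain
\[
\Var(Q|\Hc)\ge2\tr\bigl((D(I-\Pi))^2\bigr)\ge2\sum_j\kappa_j^2-4\sum_j\kappa_j^2\Pi_{jj}.
\]
Therefore
\[
\bigl\|\EE[Q|\Hc]\bigr\|_2^2=\EE[Q^2]-\EE[\Var(Q|\Hc)]\le4\sum_j\EE[\kappa_j^2\Pi_{jj}]\le4k .
\]
In the non-adaptive case $\Pi$ is a function of $\zeta$, hence independent of the $\kappa_j$. This gives the last claim.
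\end{proof}

All our lower bounds follow from the next proposition. In it, $\mu$ oscillates at frequency $1/\delta$ on a region of width about $m$.

\begin{prop}\label{lower}
For all $K,\theta>0$ there exists $\eta\in(0,1)$, depending only on $x_0,K,\theta$, with the following property. Let $N\in\N$, $\delta=N^{-1/2}$, $m\in[\delta,1]$, $B>0$ and $\eps=B\sqrt m$. Suppose that $\mu$ vanishes outside $[-2\pi,2\pi]$, that $\|\mu\|_\infty\le K$, and that
\begin{itemize}
\item[(a)] $\rho_\delta(x)\le Be^{-|x|/(4m)}$ for all $x\in\R$,
\item[(b)] $|\widehat\mu(1/\delta)|\ge\theta mB/\delta$,
\item[(c)] $B\le\eta\delta$ and $\delta^2\le\eta\eps$.
\end{itemize}
Then $\PP(|X_1-V|\ge\eta\eps)\ge\eta$ for every $V\in\Alin_n$ with $n\le\eta mN$, and for every $V\in\Anon_n$ with $n\le\eta N$.
\end{prop}

\begin{proof}
In this proof constants may also depend on $\theta$, but not on $\eta$, which we decrease finitely many times. Since $|M|\le2\pi K$, we have $c\le g\le C$. By (c), $\delta\le\eta^2$, so $N\ge2$.

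Let $(x_j)$ be the scheme~\eqref{scheme} with $\hh=1/N$. Then $x_j$ is a function of $W_{t_1},\dots,W_{t_j}$. Put $U=G(X_1)-G(x_N)$. By (a) we have $\|\rho_\delta\|_{L^2}\le2\eps$, so Proposition~\ref{upper}(i) and (c) give
\begin{equation}\label{l1}
\max_j\|X_{t_j}-x_j\|_4\le C\eps,\qquad\|U\|_4\le C\eps .
\end{equation}

\emph{Step 1: the weights.} Put $\varphi=\Phi_\delta/(C_*\delta B)$. By Lemma~\ref{Phi}, (a) and (b),
\[
|\varphi(x)|\le e^{-|x|/(4m)},\qquad|\varphi'|\le1/\delta,\qquad\int_\R|\varphi|\ge|\widehat\varphi(1/\delta)|\ge\frac{c_*\theta}{C_*}\,m .
\]
Choose $R>0$, depending only on $\theta$, with $8e^{-R/4}\le c_*\theta/(2C_*)$. Then $\int_{|x|\le Rm}|\varphi|\ge cm$. By the Cauchy--Schwarz inequality, $\int_{-R}^R\varphi^2\ge cm$. Also $\int_\R\varphi^2\le4m$. Hence Lemma~\ref{step}(i) gives
\begin{equation}\label{l2}
cm\le\EE[\varphi(X_t)^2]\le Cm,\quad t\in[1/2,1].
\end{equation}

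Let $J=\{j\in\{1,\dots,N\}\colon t_{j-1}\ge1/2\}$, so that $\#J\ge N/3$. Put $\kappa_j=-\varphi(x_{j-1})$ for $j\in J$ and $\kappa_j=0$ otherwise, and let $Q$ be as in Lemma~\ref{quad}. By~\eqref{l1}, \eqref{l2} and (c), for $j\in J$,
\begin{equation}\label{l3}
\|\kappa_j+\varphi(X_{t_{j-1}})\|_2\le C\sqrt m\,B/\delta,\qquad\EE[\kappa_j^2]\le Cm .
\end{equation}
In particular, $\|Q\|_2\le C\sqrt{mN}$.

\emph{Step 2: the correlation of $U$ and $Q$.} Fix $j\in J$ and write $Y=X_{t_{j-1}}$. The process $G(X)$ is a martingale, $z_j$ is a function of the increments of $W$ on $[t_{j-1},t_j]$, and $\kappa_j$ is $\Fc_{t_{j-1}}$-measurable. The Markov property and Lemma~\ref{step}(iii) therefore yield
\begin{align*}
\EE[G(X_1)\kappa_j(z_j^2-1)]&=\EE[G(X_{t_j})\kappa_j(z_j^2-1)]\\
&\ge-2C_*\delta B\,\EE[\kappa_jg(Y)\varphi(Y)]-C\delta^3\|\kappa_j\|_2 .
\end{align*}
Insert $\kappa_j=-\varphi(Y)+(\kappa_j+\varphi(Y))$ and use~\eqref{l2}, \eqref{l3} and (c). The last expression is then at least
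\[
\delta Bm\bigl(c-CB/\delta-C\delta^2/\eps\bigr)\ge\delta Bm\,(c-C\eta).
\]
Since $x_N$ is $\Gc$-measurable, $\EE[G(x_N)Q]=0$. Summing over $J$ and taking $\eta$ small, we obtain a constant $c_1>0$ with
\begin{equation}\label{l4}
\EE[UQ]\ge c_1N\delta Bm=c_1\eps\sqrt{mN}.
\end{equation}

\emph{Step 3: the conditional variance of $U$.} Let $\alpha\in(0,1)$ be a constant to be fixed, and assume that $\eta\le\alpha$. In the case $V\in\Alin_n$, $n\le\eta mN$, put $k=\lfloor\alpha mN\rfloor$. In the case $V\in\Anon_n$, $n\le\eta N$, put $k=n$. Let $\Hc$ be as in Lemma~\ref{quad}. In both cases, by Markov's inequality, Lemma~\ref{quad} and~\eqref{l3},
\[
\PP(\nu>k)\le\eta/\alpha,\qquad\bigl\|\EE[Q|\Hc]\bigr\|_2^2\le C\alpha mN .
\]
Using~\eqref{l1} and~\eqref{l4} we get
\[
\EE\bigl[(U-\EE[U|\Hc])\,Q\bigr]=\EE[UQ]-\EE\bigl[U\,\EE[Q|\Hc]\bigr]\ge(c_1-C\sqrt\alpha)\,\eps\sqrt{mN}.
\]
Fix $\alpha$ so that the bracket is at least $c_1/2$. Dividing by $\|Q\|_2$ gives a constant $c_2>0$ with
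\[
\bigl\|U-\EE[U|\Hc]\bigr\|_2\ge c_2\eps .
\]

\emph{Step 4: the bound in probability.} On an extension of the probability space let $\widetilde U$ be such that, given $\Hc$, the variables $U$ and $\widetilde U$ are independent and identically distributed. Then $\EE[|U-\widetilde U|^2]\ge2c_2^2\eps^2$ and $\|U-\widetilde U\|_4\le C\eps$. The Paley--Zygmund inequality gives a constant $c_3>0$ with $\PP(|U-\widetilde U|\ge c_2\eps)\ge c_3$.

The variable $V'=(G(V)-G(x_N))1_{\{\nu\le k\}}$ is $\Hc$-measurable. So $U-V'$ and $\widetilde U-V'$ have the same law, and hence $\PP(|U-V'|\ge c_2\eps/2)\ge c_3/2$. On $\{\nu\le k\}$ we have $|U-V'|=|G(X_1)-G(V)|\le C|X_1-V|$. Therefore
\[
\PP(|X_1-V|\ge c\eps)\ge c_3/2-\eta/\alpha ,
\]
and the claim follows for sufficiently small $\eta$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm1} and~\ref{thm2}]
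Let $s\in[0,1)$ and let $(a_n)$ be positive and non-increasing. If $s=0$, assume that $\sum_na_n^2/n<\infty$. In this proof constants may also depend on $(a_n)$. Put $\omega=(1-s)/2$ and
\[
b_k=\max_{0\le i\le k}3^{-\omega(k-i)}a_{9^i},\qquad d_k=3^{-sk}b_k,\qquad k\ge0 .
\]
Then $3^{-\omega}b_k\le b_{k+1}\le b_k$, and thus
\begin{equation}\label{reg}
3^{s(l-k)}d_l\le d_k\le3^{(s+\omega)(l-k)}d_l\quad\text{for }k\le l,
\end{equation}
where $s+\omega<1$. Moreover, $\sum_kb_k^p\le C\sum_ia_{9^i}^p$, and by Cauchy condensation this is finite whenever $\sum_na_n^p/n<\infty$. In particular, $(d_k)$ is square summable in all cases. Let $\mu$ be given by~\eqref{mudef}. It is continuous and vanishes outside $[-2\pi,2\pi]$.

We check the regularity of $\mu$ for $s>0$. By Lemma~\ref{block} and~\eqref{reg}, for $|y|\le3^{-l}$,
\begin{equation}\label{modulus}
|\mu(x+y)-\mu(x)|\le4\sum_kd_k\min(1,3^{k-l})\le Cd_l=C\,3^{-sl}b_l .
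\end{equation}
So $\mu$ is $s$-H\"older continuous. Splitting the integral over $|y|\le1$ into the ranges $3^{-l-1}<|y|\le3^{-l}$, and using the compact support of $\mu$, we get $[\mu]_{s,p}^p\le C+C\sum_lb_l^p$. Hence $\mu\in W^{s,p}$ under the assumption of Theorem~\ref{thm1}(i).

Now let $N=9^l$, $\delta=3^{-l}$ and $m=1$. By Lemma~\ref{block} and~\eqref{reg} there is a constant $C_1$ such that
\[
\rho_\delta(x)\le C\sum_kd_k\min(3^{-k},3^{k-2l})\,e^{-|x|/4}\le C_1d_l3^{-l}e^{-|x|/4}.
\]
Thus condition (a) of Proposition~\ref{lower} holds with $B=\eps=C_1d_l3^{-l}$. By Lemma~\ref{riesz}, condition (b) holds with $\theta=\pi/C_1$. Since $d_l\to0$ and $3^ld_l\to\infty$, condition (c) holds for all $l$ from some $l_0$ on.

Given $n\in\N$, let $l\ge l_0$ be minimal with $n\le\eta9^l$, and let $i=\lfloor\log_9n\rfloor$. Then $i\le l\le i+C$, so
\[
\eps=C_1b_l3^{-(1+s)l}\ge c\,b_i\,n^{-(1+s)/2}\ge c\,a_n\,n^{-(1+s)/2}.
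\]
Proposition~\ref{lower} now gives~\eqref{main}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm1} and~\ref{thm2}]
By Proposition~\ref{upper}(i) and Lemma~\ref{rho}(i),
\begin{equation}\label{eq}
e_q(\mu,\Aeq_n)\le C\bigl(\|\rho_{2^{-k}}\|_{2,*}+4^{-k}\bigr)\quad\text{for }4^k\le n<4^{k+1}.
\end{equation}
The upper bound in Theorem~\ref{thm2}(ii) follows from~\eqref{eq} and Lemma~\ref{rho}(iv). If $\mu$ is $s$-H\"older continuous, then $\|\rho_\delta\|_\infty=O(\delta^{1+s})$ by Lemma~\ref{rho}(ii), which gives the upper bound in Theorem~\ref{thm2}(i).

Let $\mu\in W^{s,p}$ be bounded and put $\beta_l=2^{l(1+s)}\|\rho_{2^{-l}}\|_{L^p}$. By Lemma~\ref{rho}(iii), $\sum_l\beta_l^p\le C[\mu]_{s,p}^p$. If $p\ge2$, then $\|\cdot\|_{2,*}\le C\|\cdot\|_{L^p}$, and~\eqref{eq} proves the assertion of Theorem~\ref{thm1}(ii) for $\Aeq_n$.

For every $p\ge1$ we have $(2+s)p>2$, and therefore
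\begin{equation}\label{tau}
\begin{aligned}
\sum_k\bigl(2^{k(1+s)}\tau_k\bigr)^p&\le\sum_k\Bigl(2^{-k(1-s)p}+\sum_{l\ge k}2^{-((2+s)p-2)(l-k)}\beta_l^p\Bigr)\\
&\le C\bigl(1+[\mu]_{s,p}^p\bigr).
\end{aligned}
\end{equation}
For $C_04^k\le n<C_04^{k+1}$ apply Proposition~\ref{upper}(ii), and for $n<C_0$ use $|X_1-x_0-W_1|\le K$. Together with~\eqref{tau} this proves the assertion for $\Aseq_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take $K=1$. Since $\Aseq_n\subset\Alin_n$ and $\Aeq_n\subset\Anon_n$, it suffices to prove the upper bounds for $\Aseq_n$ and $\Aeq_n$, and the lower bounds for $\Alin_n$ and $\Anon_n$.

The upper bound for $\Aseq_n$ follows from~\eqref{tau} and Proposition~\ref{upper}(ii). For $\Aeq_n$ let $\mu\in\mathcal B$ and $\delta=2^{-k}$. By Lemma~\ref{rho}(iii), $\|\rho_\delta\|_{L^p}\le C\delta^{1+s}$. For $p\ge2$ the claim follows from~\eqref{eq}. For $p<2$, Lemma~\ref{rho}(i),(ii) give
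\[
\|\rho_\delta\|_\infty\le C\min\bigl(\delta,\delta^{-1/p}\|\rho_\delta\|_{L^p}\bigr)\le C\delta^{1+\max(s-1/p,0)}.
\]
Hence $\|\rho_\delta\|_{L^2}^2\le\|\rho_\delta\|_{L^p}^p\|\rho_\delta\|_\infty^{2-p}\le C\delta^{2(1+s_*)}$, and~\eqref{eq} applies again.

For the lower bounds let $N\in\N$ and $\delta=N^{-1/2}$. Put $m=\delta^{\min(1,sp)}$ in the case of $\Anon_n$ with $p<2$, and $m=1$ otherwise. For $A_0\in(0,1]$ let
\[
A=A_0\,\delta^sm^{-1/p}\le A_0,\qquad\mu(x)=A\,\chi(x/m)\cos(x/\delta).
\]
By Lemma~\ref{block},
\[
\int_\R|\mu(x+y)-\mu(x)|^p\,dx\le CA^pm\min(1,|y|/\delta)^p,
\]
so $[\mu]_{s,p}^p\le CA^pm\delta^{-sp}=CA_0^p$. The same lemma gives condition (a) of Proposition~\ref{lower} with $B=C_2A\delta$, where $C_2$ is an absolute constant. Since $\widehat\chi\ge0$, we have $\widehat\mu(1/\delta)\ge\pi Am$, so condition (b) holds with $\theta=\pi/C_2$. In particular, $\eta$ does not depend on $A_0$.

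Fix $A_0$ so small that $\mu\in\mathcal B$ and $B\le\eta\delta$ for all $N$. The number
\[
\eps=C_2A_0\,\delta^{1+s}m^{1/2-1/p}
\]
is a constant multiple of $\delta^{1+s}$ in the case of $\Alin_n$, and of $\delta^{1+s_*}$ in the case of $\Anon_n$. So condition (c) holds for all $N$ from some $N_0$ on. Given $n$, apply Proposition~\ref{lower} with $N=\max(N_0,\lceil n/\eta\rceil)$. This gives $e_q\ge\eta^2\eps$ for the respective class and completes the proof.
\end{proof}

\end{document}
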